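\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{introex}{Example}

\def\KK{{\mathbb K}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\PP{{\mathbb P}}
\def\Chi{{\mathbb X}}
\def\Of{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cL{{\mathcal L}}
\def\fX{{\mathfrak X}}
\def\quot{/\!\!/}
\def\div{\operatorname{div}}
\def\Cl{\operatorname{Cl}}
\def\Pic{\operatorname{Pic}}
\def\Spec{\operatorname{Spec}}
\def\Proj{\operatorname{Proj}}
\def\Supp{\operatorname{Supp}}
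\def\diag{\operatorname{diag}}
\def\ld{\operatorname{ld}}
\def\lct{\operatorname{lct}}
\def\SL{{\rm SL}}

\begin{document}

\title[Small embeddings of arbitrary homogeneous spaces]
{Embeddings with small boundary\\ of arbitrary homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arzhantsev and Hausen described the $A_2$-maximal embeddings with small
boundary of a homogeneous space $G/H$ by orbit cones, and proved that
there are finitely many maximal embeddings with small boundary, provided
that $H$ is a Grosshans extension. We extend the description to all
homogeneous spaces of connected linear algebraic groups, in any
characteristic, and show that the number of maximal embeddings is always
at most countable. This bound is attained. For reductive groups in
characteristic zero, infinitely many complete embeddings with small
boundary occur in Picard rank $\rho$ and complexity $c$ exactly when
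$\rho,c\ge2$. In Picard rank two, only finitely many of the projective
ones are smooth.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected linear algebraic group over an algebraically
closed field $\KK$, and let $H\subset G$ be a closed subgroup. An open
embedding $G/H\subset X$ into a normal variety is \emph{small} if its
boundary has codimension at least two. One is mainly interested in
maximal small embeddings. We call $X$ \emph{2-complete} if it is not a
proper open subset of another small embedding; complete embeddings are
examples. We call $X$ \emph{$A_2$-maximal} if it has the $A_2$-property,
meaning that any two points lie in a common affine open subset, and is
maximal among the small embeddings with this property.

Arzhantsev and Hausen~\cite[Theorems~3.7 and~3.10]{AH} proved that there
are finitely many embeddings of either kind, and they classified the
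$A_2$-maximal ones by collections of cones. They assume that $\KK$ has
characteristic zero, that $\Chi(G)$ and $\Pic(G)$ vanish, and that $H$
is a \emph{Grosshans extension}. The last condition says that $H$ is
connected and that $\Of(G/H_1)$ is finitely generated, where $H_1$ is
the common kernel of the characters of $H$. This algebra is the Cox ring
of $G/H$.

Later work weakened the side conditions. Arzhantsev~\cite[Section~3]{Ar}
proved finiteness of the projective small embeddings assuming only that
$\Of(G/H_1)$ is finitely generated, and the combinatorics of finitely
generated Cox rings now covers class groups with torsion,
see~\cite{Ha,ADHL}. Without finite generation, one has an existence
criterion for projective small embeddings~\cite{BiBo},
\cite[Theorem~1.1]{Ar}, and examples where none
exists~\cite{BiBo,Ar,Av}. As far as we know, both the classification and
the finiteness question have remained open in that case.

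Our first result is a classification with no hypothesis on $G$, $H$ or
the characteristic. We glue all small embeddings of $G/H$ to one
non-separated scheme $\fX$. The \emph{orbit cone} of a point $x\in\fX$
consists of the classes of the effective $\QQ$-divisors not passing
through $x$. As in~\cite{AH}, a collection $\Psi$ of orbit cones is
\emph{2-maximal} if it is maximal with the property that the relative
interiors of any two members meet. It is \emph{of finite type} if the set
$X(\Psi)$ of points with orbit cone in $\Psi$ is covered by finitely many
affine open subsets of $\fX$. See Theorem~\ref{thm:class} for the full
statement, which also treats morphisms and projective embeddings.

\begin{introthm}
For every $G/H$, the assignment $\Psi\mapsto X(\Psi)$ is a bijection
$$
\left\{\begin{array}{l}\text{2-maximal collections}\\
\text{of finite type}\end{array}\right\}
\ \longrightarrow\
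\left\{\begin{array}{l}A_2\text{-maximal small equivariant}\\
G/H\text{-embeddings, up to isomorphism}\end{array}\right\}.
$$
\end{introthm}

For a Grosshans extension every 2-maximal collection is of finite type,
and one recovers the classification of~\cite{AH}. In general the
condition is needed, and it cannot be read off from the cones, see
Example~\ref{ex:nomax}. The finiteness theorem takes the following form,
see Theorem~\ref{thm:count}.

\begin{introthm}
Every $G/H$ has at most countably many 2-complete and at most countably
many $A_2$-maximal small embeddings. All of them are equivariant.
\end{introthm}

One would like to replace ``countably'' by ``finitely''. This is not
possible. For the rest of the introduction, let $\KK$ have
characteristic zero.

\begin{introex}
Let $p_1,\dots,p_9\in\KK^3$ represent the base points of a general pencil
of plane cubics. In $G=\SL(3)\times\SL(2)^8$, let $H$ consist of all
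$$
\left(
\begin{bmatrix} rt&rc_1&*\\ 0&rt^{-1}&*\\ 0&0&r^{-2}\end{bmatrix},
\begin{bmatrix} t&c_2\\0&t^{-1}\end{bmatrix},\dots,
\begin{bmatrix} t&c_9\\0&t^{-1}\end{bmatrix}
\right),
\qquad r,t\in\KK^*,\quad \sum c_ip_i=0.
$$
By Theorem~\ref{thm:example}, the projective small $G/H$-embeddings form
an infinite chain
$$
X_1\to Y_1\leftarrow X_2\to Y_2\leftarrow X_3\to\cdots
$$
The $X_i$ are $\QQ$-factorial, and no two members are isomorphic, even as
abstract varieties.
\end{introex}

This example also answers the questions (Q3) and (Q4)
of~\cite[Section~1]{Ar}, see Corollary~\ref{cor:questions}. It has Picard
rank two and complexity two, where the complexity is the codimension of a
general orbit of a Borel subgroup. Both values are optimal, see
Theorem~\ref{thm:range}.

\begin{introthm}
Let $\rho,c\ge0$ be integers. There is a homogeneous space of a reductive
group with Picard rank $\rho$, complexity $c$ and infinitely many complete
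small embeddings if and only if $\rho\ge2$ and $c\ge2$.
\end{introthm}

In the last section we show that the singularities in the example cannot
be avoided, see Theorem~\ref{thm:smooth}.

\begin{introthm}
Every $G/H$ of Picard rank at most two has only finitely many smooth
projective small embeddings.
\end{introthm}

We do not know whether this last statement holds in higher Picard rank.

\tableofcontents

\section{Charts and orbit cones}
\label{sec:1}

In~\cite{AH}, orbit cones come from a torus action on the spectrum of the
Cox ring. In this section we define them by means of divisors and derive
their basic properties without finite generation. In
Sections~\ref{sec:1} and~\ref{sec:2} the characteristic is arbitrary.

We begin with notation. Varieties are irreducible and separated, and
points need not be closed. Set $V:=G/H$. Small embeddings of $V$ are not
assumed to be equivariant, and a morphism between them is a morphism
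inducing the identity on $V$. Between equivariant embeddings it is
automatically equivariant. In~\cite{AH}, maximality is tested against
possibly non-normal varieties. This makes no difference, since
normalization preserves the $A_2$-property.

Every line bundle on $V$ has a $G$-linearizable positive power~\cite{Su},
and the linearized line bundles correspond to the characters of $H$. Hence
$K_\QQ:=\Cl(V)\otimes\QQ$ has finite dimension $\rho$, the \emph{Picard
rank}, and $G$ acts trivially on it. Fix linearized line bundles
$\cL_1,\dots,\cL_\rho$ whose classes form a basis, let $K\cong\ZZ^\rho$
be the lattice they span, and set
$$
R:=\bigoplus_{u\in K}R_u,\qquad
R_u:=\Gamma(V,\cL_1^{u_1}\otimes\dots\otimes\cL_\rho^{u_\rho}),\qquad
R(u):=\bigoplus_{m\ge0}R_{mu}.
$$
Then $R$ is a domain and a rational $G$-module of countable dimension.
Every effective $\QQ$-divisor on $V$ has a positive multiple of the form
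$\div(s)$ with $s\in R$ homogeneous. In the setting of~\cite{AH} one takes
$K=\Chi(H)$ and $R=\Of(G/H_1)$.

Cones in $K_\QQ$ are convex, but need not be closed or polyhedral. The
relative interior $\omega^\circ$ consists of those $u\in\omega$ for which
every $w\in\omega$ admits an $\varepsilon>0$ with
$u-\varepsilon w\in\omega$. Two cones \emph{overlap} if their relative
interiors meet. A subcone $\tau\subset\omega$ is a face, written
$\tau\preceq\omega$, if $w,w'\in\omega$ and $w+w'\in\tau$ imply
$w,w'\in\tau$. Overlapping faces of a cone coincide.

\begin{definition}
An effective $\QQ$-divisor $D$ on $V$ is a \emph{chart divisor} if
$V_D:=V\setminus\Supp(D)$ is quasiaffine and $\Of(V_D)$ is finitely
generated. Its \emph{chart} is $X_D:=\Spec\Of(V_D)$. If $\div(s)$ is a
chart divisor, we call $s\in R$ a \emph{chart element} and write $X_s$
for the chart.
\end{definition}

A chart $X_D$ is a normal affine variety containing $V_D$ as an open
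subset. The complement contains no prime divisor, because such a divisor
would be the only pole of some rational function on $X_D$.

Two varieties with function field $\KK(V)$ which share a local ring share
a neighbourhood of the corresponding point. So we may glue all charts by
identifying points with the same local ring in $\KK(V)$. The result is an
integral normal scheme $\fX=\fX(V)$, locally of finite type, which in
general is neither separated nor quasicompact. It is an open part of the
scheme of all models used by Luna and Vust~\cite{LV}, and an analogue of
the finite generation locus of an algebra~\cite{DK}.

\begin{proposition}
\label{prop:open}
The isomorphism classes of small embeddings of $V$ correspond bijectively
to the separated quasicompact open subsets of $\fX$ containing $V$. Every
nonempty affine open subset of a small embedding is a chart.
\end{proposition}

\begin{proof}
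Let $X$ be a small embedding and $U\subset X$ nonempty, open and affine.
Then $X\setminus U$ is of pure codimension one, so $U\cap V=V_D$ for some
$D$. Normality gives $\Of(U)=\Of(V_D)$, and thus $U=X_D$. Distinct points
of $X$ have distinct local rings, so $X$ is an open subset of $\fX$. This
applies in particular to $X=V$. For the converse, note that all points of
codimension at most one of $\fX$ lie in $V$.
\end{proof}

We say that an effective $\QQ$-divisor on $V$ \emph{avoids} $x\in\fX$ if
the closure of its support in $\fX$ does not contain $x$. A homogeneous
$s\in R$ avoids $x$ if $s\ne0$ and $\div(s)$ avoids $x$.

\begin{lemma}
\label{lem:avoid}
Let $x\in\fX$, and let $D,D'$ be effective $\QQ$-divisors on $V$.
\begin{enumerate}
\item If $D$ is a chart divisor and $x\in X_D$, then $D$ avoids $x$.
\item A function $f\in\KK(V)^*$ lies in $\Of_x$ if and only if its polar
divisor avoids $x$.
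\item Let $mD'=mD+\div(f)$ with $m>0$, and let $D$ avoid $x$. Then
$f\in\Of_x$, and $D'$ avoids $x$ if and only if $f$ is a unit in $\Of_x$.
\item If a sum $s=s_1+\dots+s_k$ of elements of $R_u$ avoids $x$, then so
does some $s_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The points of codimension one of $X_D$ lie in $V_D$, which gives~(1).
Assertion~(2) holds because $\fX$ is normal and has the same points of
codimension one as $V$. It implies~(3). For~(4), apply~(3) to
$1=\sum s_i/s$.
\end{proof}

\begin{definition}
The \emph{orbit cone} of $x\in\fX$ is
$$
\omega(x):=\{[D];\ D\text{ an effective $\QQ$-divisor avoiding }x\}
\ \subset\ K_\QQ .
$$
We write $\Omega(V)$ for the set of all orbit cones and $\omega(V)$ for
the cone of all effective classes. For $u\in K_\QQ$ we set
$X(u):=\{x\in\fX;\ u\in\omega(x)^\circ\}$.
\end{definition}

The next two statements replace the geometric invariant theory
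of~\cite[Section~1]{AH}. The gluing argument in the second one is adapted
from there.

\begin{proposition}
\label{prop:Xu}
The set $X(u)$ is the union of the charts $X_D$ with $[D]=u$. In
particular it is open in $\fX$.
\end{proposition}

\begin{proof}
Let $x\in X_D$, and let $E$ be any effective $\QQ$-divisor avoiding $x$.
Choose $f\in\Of(X_D)$ which vanishes on the closure of $\Supp(E)$ but not
at $x$. For small rational $\eta>0$, the divisor $D':=D+\eta\div(f)$ is
effective with $V_{D'}=(V_D)_f$. So $D'$ is a chart divisor with
$$
[D']=[D],\qquad x\in X_{D'}=(X_D)_f,\qquad \Supp(E)\subset\Supp(D').
$$
For small $\varepsilon>0$, the divisor $D'-\varepsilon E$ is effective and
avoids $x$. This shows $[D]\in\omega(x)^\circ$.

Conversely, let $u\in\omega(x)^\circ$, and take any chart $X_D$ containing
$x$. Write $u=\varepsilon[D]+[E]$ with $\varepsilon>0$ and $E$ avoiding
$x$. With $D'$ as above, $\varepsilon D'+E$ has class $u$ and the same
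support as $D'$. Hence it is a chart divisor whose chart contains $x$.
\end{proof}

\begin{lemma}
\label{lem:qp}
Let $D_0,\dots,D_k$ be chart divisors of the same class $u$. Then
$$
X_{D_i}\cap X_{D_j}=\{x\in X_{D_i};\ D_j\text{ avoids }x\},
$$
and $X_{D_0}\cup\dots\cup X_{D_k}$ is a quasiprojective variety on which
$u$ is ample.
\end{lemma}

\begin{proof}
Write $mD_i=mD_0+\div(f_i)$. By Lemma~\ref{lem:avoid}, the right hand side
contains the left hand side and equals
$(X_{D_i})_{f_j/f_i}=X_{D_i+D_j}$. By symmetry it lies in $X_{D_j}$, and
equality follows. Therefore $[f_0:\dots:f_k]$ is an affine morphism from
the union to $\PP^k$. The pullback of $\Of(1)$ is ample and has class $mu$.
\end{proof}

Any point of $V$ is avoided by a suitable translate of a given divisor, so
its orbit cone is $\omega(V)$. A nonempty $X(u)$ is open and thus meets
$V$. Hence $X(u)\ne\emptyset$ holds if and only if $u\in\omega(V)^\circ$.
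In this case $V\subset X(u)$, and $u$ is ample on $V$. In particular,
$\omega(V)$ overlaps every orbit cone, and $V_D$ is quasiaffine whenever
$[D]\in\omega(V)^\circ$.

\begin{corollary}
\label{cor:A2}
A quasicompact open set $X$ with $V\subset X\subset\fX$ is a variety with
the $A_2$-property if and only if the orbit cones of any two of its points
overlap.
\end{corollary}

\begin{proof}
Necessity follows from Propositions~\ref{prop:open} and~\ref{prop:Xu}.
Conversely, by Proposition~\ref{prop:Xu} and Lemma~\ref{lem:qp}, two
points with overlapping cones lie in a quasiprojective open subset of $X$,
and hence in an affine one. So $X\times X$ is covered by sets $U\times U$
with $U$ affine, which also shows that $X$ is separated.
\end{proof}

The elements of $G$ permute the chart divisors. Thus they act on $\fX$,
with $gX_s=X_{gs}$ and $\omega(gx)=\omega(x)$.

\begin{proposition}
\label{prop:action}
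The action of $G$ on $\fX$ is algebraic, and $\fX$ is the union of an
increasing sequence of $G$-invariant quasicompact open subsets $\fX_n$. If
$R$ is finitely generated, then $\Omega(V)$ is finite and $\fX$ is
quasicompact.
\end{proposition}

\begin{proof}
Let $s\in R_u$ be a chart element. For $r\in R_{ku}$, the function
$\phi_r(g,x):=((g^{-1}r)/s^k)(x)$ is regular on $G\times X_s$, since $R$ is
a rational $G$-module. We have $\phi_s=1$ on $\{e\}\times X_s$. Where
$\phi_s(g,x)\ne0$, Lemma~\ref{lem:qp} gives $x\in X_{g^{-1}s}$, so
$gx\in X_s$, and
$$
(r/s^k)(gx)=\phi_r(g,x)/\phi_s(g,x)^k .
$$
Every element of $\Of(X_s)$ has the form $r/s^k$. So the action is a
morphism near $\{e\}\times\fX$, and by translation everywhere.

If a chart element $s\in R_u$ is a linear combination of chart elements
$s_i\in R_u$, then $X_s\subset\bigcup X_{s_i}$ by
Lemmas~\ref{lem:avoid}~(4) and~\ref{lem:qp}. As $Gs$ spans a
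finite-dimensional space, $GX_s$ is a finite union of charts. As $R$ has
countable dimension, countably many charts cover $\fX$. This gives the
sets $\fX_n$.

Now let $R$ have finitely many homogeneous generators. If a homogeneous
element avoids $x$, then so does a monomial of the same degree. Hence
$\omega(x)$ is spanned by the degrees of the generators avoiding $x$, and
$\Omega(V)$ is finite. So $\fX$ is a finite union of sets $X(u)$ with
$u\in K$. The ideal generated by the chart elements with degree in
$\ZZ_{>0}u$ is generated by finitely many of them, say $s_1,\dots,s_k$.
If $s$ is any such chart element and $x\in X_s$, then some $s_i$ avoids
$x$ by Lemma~\ref{lem:avoid}~(4), and $x\in X_{s_i}$ by
Lemma~\ref{lem:qp}. Thus $X(u)=X_{s_1}\cup\dots\cup X_{s_k}$.
\end{proof}

\section{Small equivariant embeddings}
\label{sec:2}

This section contains the general results. We state them first and prove
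them afterwards. Apart from the finite type conditions, the following
notions are those of~\cite{AH}.

\begin{definition}
A collection $\Psi\subset\Omega(V)$ is \emph{2-maximal} if any two of its
members overlap and it is maximal with this property. It is \emph{of
finite type} if
$$
X(\Psi):=\{x\in\fX;\ \omega(x)\in\Psi\}
$$
is contained in a finite union of charts. We write $\Psi\preceq\Psi'$ if
every member of $\Psi'$ has a face in $\Psi$. A \emph{GIT-cone of finite
type} is a cone
$$
\kappa(u):=\bigcap_{u\in\omega\in\Omega(V)}\omega,
$$
where $u\in K\cap\omega(V)^\circ$ is such that $R(u)$ is finitely
generated.
\end{definition}

\begin{theorem}
\label{thm:class}
Let $G$ be a connected linear algebraic group and $H\subset G$ any closed
subgroup.
\begin{enumerate}
\item The map $\Psi\mapsto X(\Psi)$ is a bijection from the 2-maximal
collections of finite type onto the isomorphism classes of $A_2$-maximal
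small $G/H$-embeddings. All these embeddings are equivariant.
\item A morphism $X(\Psi')\to X(\Psi)$ exists if and only if
$\Psi\preceq\Psi'$ and every valuation of $\KK(V)$ with a centre on
$X(\Psi')$ has a centre on $X(\Psi)$. The second condition may be omitted
if $X(\Psi)$ is complete or if $R$ is finitely generated.
\item If $\Of(G/H)=\KK$, then $\kappa(u)\mapsto X(u)=\Proj R(u)$ is a
contravariant equivalence from the GIT-cones of finite type, with the face
relations as morphisms, to the projective small $G/H$-embeddings. The
semiample cone of $X(u)$ is $\kappa(u)$.
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of~\cite{AH}, put $Z=\Spec R$ and $T=H/H_1$. For $s$ of
degree in $\omega(V)^\circ$ we have $X_s=Z_s\quot T$. A homogeneous element
avoids a closed point of $X_s$ if and only if it does not vanish on the
closed $T$-orbit above that point. So $\Omega(V)$ consists of the orbit
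cones of $Z$ which overlap the generic one, and our 2-maximal collections
are the interior 2-maximal collections of~\cite{AH}. All are of finite
type by Proposition~\ref{prop:action}. Thus Theorem~\ref{thm:class}
contains~\cite[Theorem~3.10]{AH}.
\end{remark}

\begin{theorem}
\label{thm:count}
Let $G$ be a connected linear algebraic group and $H\subset G$ any closed
subgroup. Every 2-complete small $G/H$-embedding is equivariant. Up to
isomorphism, there are at most countably many 2-complete and at most
countably many $A_2$-maximal small $G/H$-embeddings. Both numbers are
finite if $R$ is finitely generated.
\end{theorem}

We record two cases in which finiteness holds for every $H$. The first is
essentially contained in~\cite[Section~2]{Ar}, and the second rests on a
theorem of Knop.

\begin{corollary}
\label{cor:finite}
If $G/H$ has Picard rank at most one, then it has at most one complete
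small embedding. If $\KK$ has characteristic zero, $G$ is reductive and
$G/H$ has complexity at most one, then there are finitely many.
\end{corollary}

We turn to the proofs. Since $\Omega(V)$ may be infinite, it is not clear
that $X(\Psi)$ is open. The following lemma takes care of this.

\begin{lemma}
\label{lem:nbhd}
Let $Y\subset\fX$ be contained in a finite union of charts. If $\omega(x)$
overlaps $\omega(y)$ for all $y\in Y$, then the same is true for all
points of some chart containing $x$.
\end{lemma}

\begin{proof}
The open sets $X(u)$ with $u\in\omega(x)^\circ$ cover the noetherian space
$Y$, so finitely many of them do. Their intersection is a neighbourhood of
$x$. It contains a chart around $x$, because nonempty principal open
subsets of charts are charts.
\end{proof}

\begin{lemma}
\label{lem:dom}
Let $x,x'\in\fX$.
\begin{enumerate}
\item If $\Of_{x'}$ dominates $\Of_x$, then $\omega(x)\preceq\omega(x')$.
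\item If a valuation ring of $\KK(V)$ dominates both $\Of_x$ and
$\Of_{x'}$, and $\omega(x)^\circ$ meets $\omega(x')$, then $\Of_{x'}$
dominates $\Of_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:avoid} throughout. For~(1), let $E$ be a prime
divisor avoiding $x$, and take $g\in G$ with $gE\ne E$. As $[gE]=[E]$, a
positive multiple of $E$ is the polar divisor of a function. This function
lies in $\Of_x\subset\Of_{x'}$, so $E$ avoids $x'$. Hence
$\omega(x)\subset\omega(x')$. Next let $D_1,D_2$ avoid $x'$, and suppose
$m(D_1+D_2)=mD+\div(f)$ with $D$ avoiding $x$. Then $f\in\Of_x$ is a unit
in $\Of_{x'}$, and hence in $\Of_x$. So $D_1$ and $D_2$ avoid $x$, which
proves the face property.

For~(2), Proposition~\ref{prop:Xu} gives a chart divisor $D$ with
$x\in X_D$ and a divisor $D'$ avoiding $x'$ such that $mD'=mD+\div(f)$.
Then $f\in\Of_x$ and $f^{-1}\in\Of_{x'}$. So $f$ is a unit in the valuation
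ring, and therefore in $\Of_{x'}$. Thus $D$ avoids $x'$, and
$\Of(X_D)\subset\Of_{x'}$. The maximal ideal of $\Of_{x'}$ contracts to the
centre of the valuation on $X_D$, which is $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
(1) Let $\Psi$ be 2-maximal of finite type. Lemma~\ref{lem:nbhd} with
$Y=X(\Psi)$ and the maximality of $\Psi$ show that $X(\Psi)$ is open. It is
quasicompact and $G$-invariant, and it contains $V$ since
$\omega(V)\in\Psi$. By Corollary~\ref{cor:A2} and
Proposition~\ref{prop:action}, it is a small equivariant embedding with
the $A_2$-property. If $X'\supset X(\Psi)$ is a small embedding with the
$A_2$-property, then its orbit cones overlap pairwise and include $\Psi$.
So they all belong to $\Psi$, and $X'=X(\Psi)$. The map is injective,
because $\Psi$ is the set of orbit cones of the points of $X(\Psi)$.

Now let $X$ be $A_2$-maximal. By Corollary~\ref{cor:A2} and Zorn's lemma,
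$X\subset X(\Psi)$ for some 2-maximal $\Psi$. Given $x\in X(\Psi)$,
Lemma~\ref{lem:nbhd} with $Y=X$ provides a chart $U$ around $x$ such that
the orbit cones of $X\cup U$ overlap pairwise. By Corollary~\ref{cor:A2}
and maximality, $x\in X$. So $X=X(\Psi)$, and $\Psi$ is of finite type.

(2) A morphism exists if and only if each local ring of $X(\Psi')$
dominates one of $X(\Psi)$. So both conditions are necessary, by
Lemma~\ref{lem:dom}~(1). Conversely, let $x'\in X(\Psi')$, and let
$\omega\in\Psi$ be a face of $\omega(x')$. Choose a valuation centred at
$x'$. If it has a centre $x\in X(\Psi)$, which is automatic for complete
$X(\Psi)$, then $\omega(x)$ overlaps $\omega$, and
Lemma~\ref{lem:dom}~(2) applies.

If $R$ is finitely generated, choose instead $s\in R$ avoiding $x'$ with
degree in $\omega^\circ\subset\omega(V)^\circ$. Then $s$ is a chart
element, since the degree zero part of $R[s^{-1}]$ is finitely generated.
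As $\Of(X_s)\subset\Of_{x'}$, the ring $\Of_{x'}$ dominates $\Of_x$ for
some $x\in X_s$. The faces $\omega(x)$ and $\omega$ of $\omega(x')$
overlap. So they coincide, and $x\in X(\Psi)$.

(3) Let $u\in K\cap\omega(V)^\circ$ with $R(u)$ finitely generated. Every
nonzero $s\in R_{mu}$, $m>0$, is a chart element with
$X_s=\Spec R(u)_{(s)}$. Hence $X(u)=\Proj R(u)$, which is projective.
Conversely, let $X$ be a projective small embedding, and choose $u\in K$
whose line bundle extends to a very ample one on $X$. Then $X\subset X(u)$,
and the section ring $R(u)$ is finitely generated. So $X=X(u)$;
compare~\cite[Section~1]{Ar}.

Let $y\in\fX$ with $u\in\omega(y)$. A valuation centred at $y$ has a
centre $x\in X(u)$. By Lemma~\ref{lem:dom}, the ring $\Of_y$ dominates
$\Of_x$, and $\omega(x)\preceq\omega(y)$. Consequently
$$
\kappa(u)=\bigcap_{x\in X(u)}\omega(x).
$$
This is the semiample cone of $X(u)$, and it depends only on $X(u)$. The
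same observation shows that $u\in\kappa(u')$ yields a morphism
$X(u')\to X(u)$. Conversely, such a morphism $\varphi$ is surjective, so
$\kappa(u)=\bigcap_y\omega(\varphi(y))$ is a face of
$\kappa(u')=\bigcap_y\omega(y)$, where $y$ runs through $X(u')$.
\end{proof}

The first half of the next proof is in the spirit of the finiteness
arguments of Bia\l ynicki-Birula~\cite{BB} and W\l odarczyk~\cite{Wl}.

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Every small embedding lies in one of the sets $\fX_n$ of
Proposition~\ref{prop:action}. The diagonal
$\Delta\subset\fX_n\times\fX_n$ is locally closed. Let $C_1,\dots,C_m$ be
the irreducible components of $\overline\Delta\setminus\Delta$, and let
$C_j',C_j''\subset\fX_n$ be the closures of the two projections of $C_j$.
All these sets are $G$-invariant, as $G$ is connected. An open set
$X\subset\fX_n$ is separated if and only if $X\times X$ misses every
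$C_j$. Since $C_j$ is irreducible, this means that $X$ misses $C_j'$ or
$C_j''$. Hence $\fX_n$ has at most $2^m$ maximal separated open subsets,
and they are $G$-invariant. Every 2-complete small embedding contained in
$\fX_n$ is one of them.

Let $X\subset\fX_n$ be $A_2$-maximal. The sets $X(u)\times X(u)$ cover
$X\times X$, so there is a finite set $S\subset K_\QQ$ such that any two of
the sets $S\cap\omega(x)^\circ$, $x\in X$, intersect. Let $\mathcal I$ be
the family of these subsets of $S$. By Corollary~\ref{cor:A2},
$$
\fX_n\cap\bigcup_{I\in\mathcal I}\ \bigcap_{u\in I}X(u)
$$
is a small embedding with the $A_2$-property. It contains $X$ and hence
equals $X$. There are only countably many triples $(n,S,\mathcal I)$.

If $R$ is finitely generated, then $\fX=\fX_n$ for some $n$, and
$\Omega(V)$ is finite. Finiteness follows from the first paragraph and
Theorem~\ref{thm:class}~(1).
\end{proof}

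\begin{proof}[Proof of Corollary~\ref{cor:finite}]
If a complete small embedding $X$ exists, then $\Of(V)=\KK$, so $\omega(V)$
contains no line. For $\rho\le1$ this cone is zero or a ray, and
$\fX=X(u)$ for any $u\in\omega(V)^\circ$. By Lemma~\ref{lem:qp}, the
scheme $\fX$ is separated. So $X$ is open and closed in it, and $X=\fX$.

For the second assertion, note that $R=\Of(W)$, where $W\to V$ is the
torsor under $(\KK^*)^\rho$ defined by the $\cL_i$. The variety $W$ is
homogeneous under $G\times(\KK^*)^\rho$ and has the same complexity as $V$.
By~\cite{Kn}, a normal unirational variety of complexity at most one has a
finitely generated algebra of functions. Now apply
Theorem~\ref{thm:count}.
\end{proof}

\section{Constructing examples}
\label{sec:3}

From now on $\KK$ has characteristic zero. We construct homogeneous spaces
with infinitely many projective small embeddings. The starting point is
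Nagata's action~\cite{Na}, whose invariants form the Cox ring of a blown
up plane, see Mukai~\cite{Mu}. Its version for pencils of cubics is
studied by Totaro~\cite{To}. In~\cite{BiBo} and~\cite[Section~2]{Ar},
Nagata's group is extended by a one-dimensional torus inside a product of
groups $\SL(2)$, and the resulting spaces have no projective small
embedding. We enlarge one factor to $\SL(3)$. This provides a second
character, which lets us approach the place where finite generation fails
without reaching it.

\begin{construction}
\label{con:ex}
Choose a pencil of plane cubics with nine distinct base points, all of
whose members are irreducible and reduced. A general pencil will do, since
the reducible cubic forms have codimension two. Let
$p_1,\dots,p_9\in\KK^3$ represent the base points, and set
$N:=\{c\in\KK^9;\ \sum c_ip_i=0\}$. Let $G:=\SL(3)\times\SL(2)^8$, and let
$H$ consist of all $(h_1,\dots,h_9)$ with
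$$
h_1=\begin{bmatrix} rt&rc_1&*\\ 0&rt^{-1}&*\\ 0&0&r^{-2}\end{bmatrix},
\qquad
h_i=\begin{bmatrix} t&c_i\\0&t^{-1}\end{bmatrix}\quad(i\ge2),
$$
where $r,t\in\KK^*$ and $c\in N$. This is a connected solvable group, and
$H_1$ is its unipotent radical. Its characters are $\chi_{(a,b)}=r^at^b$.
So $\Cl(G/H)=K=\ZZ^2$, and $R=\Of(G)^{H_1}$ is graded by
$$
R_u=\{f\in\Of(G);\ f(gh)=\chi_u(h)f(g)\text{ for all }g\in G,\ h\in H\}.
$$
\end{construction}

\begin{theorem}
\label{thm:example}
In Construction~\ref{con:ex} we have $\Of(G/H)=\KK$, and $\omega(G/H)$ is
the positive quadrant.
\begin{enumerate}
\item For $u=(a,b)$ with $a,b>0$, the algebra $R(u)$ is finitely generated
if and only if $6a<b$.
\item The projective small $G/H$-embeddings and their nontrivial morphisms
form an infinite chain
$$
X_1\to Y_1\leftarrow X_2\to Y_2\leftarrow X_3\to\cdots
$$
The $X_i$ are $\QQ$-factorial, and no two members of the chain are
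isomorphic as abstract varieties.
\end{enumerate}
\end{theorem}

We need some facts on the blow-up $S$ of $\PP^2$ in the base points. Let
$L$ be the class of a line, $E_1,\dots,E_9$ the exceptional curves, and
$F=3L-\sum E_i=-K_S$ the class of a fibre of $S\to\PP^1$. The class $F$ is
nef. As all fibres are irreducible and reduced, an effective class $D$
with $F\cdot D=0$ is a multiple of $F$. Define
$$
\alpha(D):=(L-E_1)\cdot D,\qquad \beta(D):=(F+4L)\cdot D .
$$
Nonzero effective classes satisfy $\alpha\ge0$ and $\beta>0$, and we have
$\alpha(F)=2$ and $\beta(F)=12$. For $k\ge1$ consider
$$
C_k:=E_9+k(L-3E_1)+4k^2F .
$$
Then $C_k^2=-1$ and $F\cdot C_k=1$. Thus $\chi(S,C_k)=1$, while
$K_S-C_k$ is negative on $F$. So $C_k$ is effective. We set
$$
u_k:=(\alpha(C_k),\beta(C_k))=k^2(8,48)+k(-2,4)+(0,1),
$$
and note that $\beta(C_k)-6\alpha(C_k)=16k+1$. Finally, let
$\cA=\bigoplus_D\cA_D$, with $\cA_D=H^0(S,D)$, be the Cox ring of $S$.

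\begin{lemma}
\label{lem:surface}
For every $\theta<1/6$, some finitely generated graded subalgebra
$\cA'\subset\cA$ contains all $\cA_D$ with $\alpha(D)\le\theta\beta(D)$.
\end{lemma}

\begin{proof}
Write real classes as $D=xF+yE_9+z$ with $z$ orthogonal to $F$ and $E_9$.
By the Hodge index theorem, $|z|^2:=-z\cdot z$ is positive definite. We
have $y=F\cdot D$ and $D^2=2xy-y^2-|z|^2$. An irreducible curve is either a
fibre, or it has $y\ge1$ and, by adjunction, $D^2\ge y-2\ge-y^2$. So the
closed cone of curves is contained in the closed convex cone
$$
Q:=\{x\ge0,\ y\ge0,\ 2xy\ge|z|^2\}.
$$
Let $\Sigma$ be the part of the closed cone of curves on which
$\alpha\le\theta\beta$. The only elements of $Q$ with $y=0$ are multiples
of $F$, and $F\notin\Sigma$. Hence $y>0$ on $\Sigma\setminus\{0\}$, and
the slice of $\Sigma$ at $y=1$ is compact. It follows that $\Sigma$ lies
in a cone $\Sigma'$ spanned by linearly independent integral classes
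$D_1,\dots,D_{10}$ with $F\cdot D_j>0$.

For $D=xF+yE_9+z$ with $y>0$, and $D'=x'F+y'E_9+z'$ in $Q\setminus\{0\}$,
we have
$$
(D+mF)\cdot D'\ \ge\ (x+m-y)y'+yx'-|z|\sqrt{2x'y'} .
$$
This is positive once $2(x+m-y)y>|z|^2$. By Kleiman's criterion, all
$D_j+mF$ are ample for large $m$. So each
$$
\tfrac1mD_j=K_S+\tfrac1m(D_j+mF)
$$
is the sum of $K_S$ and an ample $\QQ$-divisor. For finitely many divisors
of this kind, the algebra $\bigoplus_{k_j\ge0}H^0(S,\sum k_jD_j)$ is
finitely generated by~\cite[Corollary~1.1.9]{BCHM}. It is a Veronese
subalgebra of finite index of the domain
$\cA':=\bigoplus_{D\in\Sigma'}\cA_D$, so $\cA'$ is finitely generated too.
\end{proof}

Let $U\subset G$ be the group of lower unitriangular matrices, acting on
$R$ by left translation. We shall use that a rational $G$-algebra is
finitely generated if and only if its algebra of $U$-invariants is,
see~\cite[Theorem~16.2]{Gr}. Let $x_i,y_i$ be the first two entries of the
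first row of the $i$-th factor of $G$, and let $\delta$ be the upper left
$2\times2$ minor of the first factor.

\begin{lemma}
\label{lem:RU}
The algebra $R^U$ is a polynomial ring $\cA[\delta]$. For
$D=dL-\sum(d-n_i)E_i$, the elements of $\cA_D$ are homogeneous of degree
$n_i$ in $x_i,y_i$, and $\cA_D\delta^j$ has degree
$(\alpha(D)+2j,\beta(D))$. Moreover
$$
\alpha(D)=n_1,\qquad \beta(D)=\sum n_i-2d,\qquad F\cdot D=\sum n_i-6d .
$$
\end{lemma}

\begin{proof}
The functions on $\SL(3)$ invariant under the starred entries of $h_1$ are
the polynomials in the first two columns, since the $3\times2$ matrices of
rank at most one have codimension two. Their $U$-invariants form the
polynomial ring $\KK[x_1,y_1,\delta]$. For the other factors the
$U$-invariants are $\KK[x_i,y_i]$. Hence $R^U=\KK[x,y]^N[\delta]$, where
$c\in N$ acts by $y_i\mapsto y_i+c_ix_i$.

We recall the computation of $\KK[x,y]^N$ from~\cite{Na,Mu}. Put
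$w:=\sum(y_i/x_i)p_i$. After inverting the $x_i$, the invariants are
spanned by the products $x_1^{n_1}\cdots x_9^{n_9}P(w)$, where $P$ is a
ternary form of some degree $d$. Such a product has degree $n_i$ in
$x_i,y_i$ and total degree $d$ in the $y_i$, so the different $(d,n)$ can
be treated separately. Any eight of the $p_i$ span $\KK^3$, so the pole
order of $P(w)$ along $x_i=0$ is $d-\operatorname{mult}_{p_i}P$. Thus the
product is a polynomial if and only if
$\operatorname{mult}_{p_i}P\ge d-n_i$ for all $i$. This identifies
$\KK[x,y]^N$ with $\cA$.

The three formulas are immediate. The degrees of $x_1,y_1,\delta$ are
$(1,1)$, $(1,-1)$, $(2,0)$, and those of $x_i,y_i$ for $i\ge2$ are
$(0,1)$, $(0,-1)$. This gives the degree of $\cA_D\delta^j$.
\end{proof}

\begin{lemma}
\label{lem:fg}
For rational $0<\theta<1/6$, the algebra
$R_{\le\theta}:=\bigoplus_{a\le\theta b}R_{(a,b)}$ is finitely generated.
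\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:surface} and~\ref{lem:RU}, its algebra of
$U$-invariants is the part of $\cA'[\delta]$ where $a\le\theta b$. This is
finitely generated by Gordan's lemma.
\end{proof}

The embeddings will be distinguished by the centre of a single valuation.

\begin{lemma}
\label{lem:val}
There is a valuation $\nu\colon R\setminus\{0\}\to\ZZ$, trivial on
$\KK^*$, which takes the value $3F\cdot D$ on $\cA_D\setminus\{0\}$ and is
positive on $R_{(a,b)}\setminus\{0\}$ whenever $6a<b$.
\end{lemma}

\begin{proof}
Consider the one-parameter subgroup
$$
\lambda(\tau):=(\diag(\tau^4,\tau^{-2},\tau^{-2}),\diag(\tau^3,\tau^{-3}),
\dots,\diag(\tau^3,\tau^{-3})).
$$
If $f\in R_{(a,b)}$ satisfies $f(\lambda(\tau)g)=\tau^ef(g)$, we say that
$f$ has weight $e$ and height $2a+9b-2e$. The height is a $\ZZ$-grading of
the domain $R$, so the least height $\nu(f)$ occurring in $f$ is a
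valuation. By Lemma~\ref{lem:RU}, the elements of $\cA_D\delta^j$ have
weight $3\sum n_i+a$, and hence height $9b-6\sum n_i=3F\cdot D$.

Let $0\ne f\in R_{(a,b)}$, and let $M$ be the $G$-module generated by $f$.
For $\gamma\in U$, the entries of $\lambda(\tau)^{-1}\gamma\lambda(\tau)$
are polynomials in $\tau$. So translation by $\gamma$ does not lower
weights, and the top weight space of $M$ is $U$-invariant. It therefore
contains a nonzero element of $R^U$. Consequently $\nu(f)\ge3F\cdot D$ for
some effective $D$ with $\alpha(D)\le a$ and $\beta(D)=b$. If $6a<b$, then
$D$ is not a multiple of $F$, and $F\cdot D>0$.
\end{proof}

\begin{lemma}
\label{lem:inf}
Each $X(u_k)$ is a projective small embedding, and a given embedding equals
$X(u_k)$ for only finitely many $k$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:RU} gives $R_0^U=\KK$, so $R_0=\KK$. It also shows that the
degrees of $R$ span the positive quadrant. Since $u_k$ satisfies $0<6a<b$,
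the algebra $R(u_k)$ is finitely generated by Lemma~\ref{lem:fg} and
Gordan's lemma. So Theorem~\ref{thm:class}~(3) gives the first claim.

Let $X$ be a projective small embedding, and let $x\in X$ be the centre of
the valuation induced by $\nu$ on $\KK(V)$. If $s\in R_u$ avoids $x$, then
$s'/s\in\Of_x$ for all $s'\in R_u$. So $\nu(s)$ is the minimum of $\nu$ on
$R_u\setminus\{0\}$, and it depends only on $u$. Products of elements
avoiding $x$ avoid $x$. Hence there is a linear form $\ell$ on $\QQ^2$ with
$\nu(s)=\ell(\deg s)$ for all $s$ avoiding $x$.

If $X=X(u_k)$, then some $s\in R_{mu_k}$ with $m>0$ avoids $x$. Compare $s$
with the $m$-th power of a nonzero element of $\cA_{C_k}$.
Lemma~\ref{lem:val} yields
$$
0<\ell(u_k)\le3 .
$$
A linear form bounded on infinitely many $u_k$ vanishes on $(8,48)$ and
$(-2,4)$, so it is zero. Thus these inequalities hold for only finitely
many $k$.
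\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The statements on $\Of(G/H)$ and $\omega(G/H)$ were just shown, and
Lemma~\ref{lem:fg} gives finite generation of $R(u)$ for $6a<b$. Let
$6a\ge b$, and suppose that $R(u)$ is finitely generated. Then $R(u)^U$ has
finitely many generators, each lying in some $\cA_D\delta^j$. An effective
$D$ with $F\cdot D=0$ has $\beta(D)=6\alpha(D)$. So there is a constant $C$
such that
$$
\beta(D)-6\alpha(D)\le C\,F\cdot D
$$
holds for the generators, and hence whenever
$0\ne\cA_D\delta^j\subset R(u)$. Now take $D=2bC_k$ and
$j=a\beta(C_k)-b\alpha(C_k)\ge0$. Then $\cA_D\delta^j$ has degree
$2\beta(C_k)u$. We get $16k+1\le C$ for all $k$, which is absurd. This
proves~(1).

By~(1) and Theorem~\ref{thm:class}~(3), the ample cones of the projective
small embeddings partition the open cone $0<6a<b$. By Lemma~\ref{lem:inf}
there are infinitely many of them. Fix $\theta$ as in Lemma~\ref{lem:fg}
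and finitely many homogeneous generators of $R_{\le\theta}$. Their degrees
divide the cone $0\le a\le\theta b$ into finitely many closed sectors. Let
$u$ lie in the interior of a sector $\sigma$, and let $x\in X(u)$. By
Lemma~\ref{lem:avoid}~(4), some monomial in the generators of degree $mu$,
$m>0$, avoids $x$. It involves generators on both sides of $u$, so
$\sigma\subset\omega(x)$. Therefore $\sigma\subset\kappa(u)$.

So only finitely many ample cones meet $a\le\theta b$. It follows that
there are rays $\varrho_0,\varrho_1,\dots$, with slopes $a/b$ increasing
from $0$ to the limit $1/6$, such that the GIT-cones of finite type are
$\varrho_{i-1}+\varrho_i$ and $\varrho_i$ for $i\ge1$. Call the
corresponding embeddings $X_i$ and $Y_i$. Theorem~\ref{thm:class}~(3) gives
the chain. The semiample cone of $X_i$ spans $\Cl(X_i)\otimes\QQ$, so
$X_i$ is $\QQ$-factorial.

An isomorphism of varieties between two members induces an automorphism of
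$\ZZ^2$ which preserves the positive quadrant and matches the ample cones.
It cannot exchange $a$ and $b$, because all ample cones lie in $6a<b$. So
it is the identity, and the two members are the same.
\end{proof}

Arzhantsev~\cite[(Q3), (Q4)]{Ar} asked whether, of two characters with
observable kernels, one kernel can be a Grosshans subgroup and the other
not, and whether $H_1$ is a Grosshans subgroup as soon as the kernel of
one character is. Here $H'\subset G$ is observable if $G/H'$ is
quasiaffine, and Grosshans if in addition $\Of(G/H')$ is finitely
generated. The answers are yes and no.

\begin{corollary}
\label{cor:questions}
In Construction~\ref{con:ex}, the kernel of $\chi_{(1,7)}$ is a Grosshans
subgroup. The kernel of $\chi_{(1,1)}$ is observable, but neither it nor
$H_1$ is a Grosshans subgroup.
\end{corollary}

\begin{proof}
For $u$ in the open quadrant, $G/\ker(\chi_u)$ is the $\KK^*$-torsor of an
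ample line bundle on $G/H$. So it is quasiaffine, and its algebra of
functions is $R(u)$. Apply Theorem~\ref{thm:example}~(1), and note that
finite generation of $R$ would pass to every $R(u)$.
\end{proof}

Now we determine the whole range in which finiteness fails.

\begin{theorem}
\label{thm:range}
A homogeneous space of a reductive group with Picard rank $\rho$,
complexity $c$ and infinitely many complete small embeddings exists if and
only if $\rho,c\ge2$. In that case one can take $G$ semisimple and simply
connected, $H$ connected, and the embeddings projective.
\end{theorem}

\begin{proof}
Necessity is Corollary~\ref{cor:finite}. For $c\ge2$, take $G$ and $H$ from
Construction~\ref{con:ex}, and set $G':=G\times\SL(3)^{c-2}$. Let $H'$
consist of the elements of $H$, supplemented in each new factor by a matrix
$$
\begin{bmatrix} r&0&*\\0&r&*\\0&0&r^{-2}\end{bmatrix}
$$
with the same $r$. Then $G'/H'$ has Picard rank two, and its algebra $R'$
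is a polynomial ring over $R$ in variables of degree $(1,0)$. The algebra
$R'_{\le\theta}$ is the part $a\le\theta b$ of the corresponding polynomial
ring over $R_{\le\theta}$, so it is finitely generated. Extend $\nu$ by
giving the new variables height zero. It remains positive in all degrees
with $6a<b$. So the proof of Lemma~\ref{lem:inf} applies unchanged, and
$G'/H'$ has infinitely many projective small embeddings.

Let $B\subset G'$ be the lower triangular Borel subgroup. A $B$-invariant
rational function on $G'/H'$ has a $B$-invariant polar divisor. It is
therefore a quotient of two $B$-eigenvectors in $R'$ of the same weight and
degree. The invariants of the unipotent radical of $B$ are obtained from
$\cA[\delta]$ by adjoining variables $x_l',y_l',\delta_l'$ for each new
factor. The $B$-weight determines the numbers $n_i$, the degree in each
pair $x_l',y_l'$, and the exponents of $\delta$ and the $\delta_l'$. The
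degree $b$ then determines $d$. Hence
$$
\KK(G'/H')^B=\KK(S)(x_1'/y_1',\dots,x_{c-2}'/y_{c-2}'),
$$
and the complexity is $c$. Finally, taking the product with
$(\PP^1)^{\rho-2}$, acted on by $\SL(2)^{\rho-2}$, raises the Picard rank
to $\rho$ and preserves the complexity.
\end{proof}

Simple groups do not escape this phenomenon.

\begin{example}
For $n\ge19$, let $P\subset\SL(n)$ be the block triangular subgroup with
one block of size three, eight of size two and $n-19$ of size one. With $G$
and $H$ from Construction~\ref{con:ex} and $Z$ the centre of $G$, there is
a surjection $\pi\colon P\to G/Z$. The varieties
$\SL(n)\times^P(X_i/Z)$ are projective small embeddings of
$\SL(n)/\pi^{-1}(HZ/Z)$. They are pairwise distinct, because $X_i$ is
recovered by normalizing the fibre over the base point of $\SL(n)/P$ in
$\KK(G/H)$.
\end{example}

Our last example concerns the finite type condition in
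Theorem~\ref{thm:class}.

\begin{example}
\label{ex:nomax}
In Construction~\ref{con:ex}, the quasiaffine space $W:=G/H_1$ has trivial
class group. So the zero cone is its only orbit cone, exactly as for the
affine homogeneous space $G$. The scheme $\fX(W)$ is separated by
Lemma~\ref{lem:qp}, and $T:=H/H_1$ acts on it. We claim that it is not
quasicompact. Then the only 2-maximal collection is not of finite type,
and $W$ has no $A_2$-maximal small embedding at all.

Let $u=(a,b)$ with $0<a<\theta b$ and $\theta<1/6$. For nonzero
$s\in R_{mu}$, $m>0$, the algebra $R[s^{-1}]=R_{\le\theta}[s^{-1}]$ is
finitely generated, so its spectrum is a chart of $W$. The union of these
charts is a $T$-invariant open subset of $\fX(W)$ with good quotient
$X(u)$. By Lemma~\ref{lem:inf} we obtain infinitely many such subsets. On
the other hand, a normal $T$-variety has only finitely many open subsets
with a complete good quotient~\cite{BB}. This proves the claim.
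\end{example}

\section{Smooth embeddings}
\label{sec:4}

In this section we show that, in Picard rank two, smoothness restores
finiteness without any assumption on $H$. The characteristic is still zero.

\begin{theorem}
\label{thm:smooth}
Let $G$ be a connected linear algebraic group and $H\subset G$ a closed
subgroup such that $G/H$ has Picard rank at most two. Then $G/H$ has only
finitely many smooth projective small embeddings.
\end{theorem}

Let $X$ be a smooth projective variety and $v$ a real valuation of its
function field. For a $\QQ$-divisor $D$, let $v_X(D)$ be the value of $v$
on a local equation of $D$ at the centre of $v$. Write $\ld_X(v)$ for the
log discrepancy, and set
$$
\sigma_X(v):=\inf\{v_X(D);\ D\ge0,\ D\sim_\QQ-K_X\}.
$$
By a divisorial valuation we mean the order of vanishing along a prime
divisor over $X$. It satisfies $\ld_X(v)\ge1$. The following criterion is
known, compare Choi and Park~\cite{CP}. We include a short deduction from a
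theorem of Xu.

\begin{lemma}
\label{lem:fano}
Suppose that $-K_X$ is big and that $\ld_X(v)-\sigma_X(v)\ge1$ for all
divisorial valuations $v$. Then the Cox ring of $X$ is finitely generated.
\end{lemma}

\begin{proof}
Let $\mathfrak a_m$ be the base ideal of $|-mK_X|$, and let
$c:=\sup_m m\lct(\mathfrak a_m)$ be the log canonical threshold of this
graded sequence. Suppose $c\le1$. By~\cite[Theorem~1.1]{Xu}, a finite log
canonical threshold of a graded sequence is computed by a quasimonomial
valuation. So $\ld_X(v_\xi)=c\,\sigma_X(v_\xi)\le\sigma_X(v_\xi)$ for a
valuation $v_\xi$ which is monomial, with weights $\xi\in\RR_{>0}^r$, in
local coordinates on a smooth model.

As a function of the weights, $\ld_X$ is linear, and $\sigma_X$ is concave
and homogeneous. So $\psi:=\ld_X-\sigma_X$ is homogeneous, and Lipschitz
near $\xi$ with some constant $C$. For small $\varepsilon>0$, Dirichlet's
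theorem gives $q\ge1$ and $\eta\in\ZZ_{>0}^r$ with
$|\eta-q\xi|<\varepsilon$. Then $\psi(\eta)=q\psi(\eta/q)\le C\varepsilon<1$.
But $v_\eta$ is a positive integral multiple of a divisorial valuation, a
contradiction.

Hence $c>1$. So for suitable $m>1$ and general $D\in|-mK_X|$, the pair
$(X,\frac1mD)$ is klt. Write $-K_X\sim_\QQ A+E$ with $A$ ample and $E$
effective. For small rational $\varepsilon>0$, the boundary
$\Delta:=\frac{1-\varepsilon}{m}D+\varepsilon E$ is klt, and
$-(K_X+\Delta)\sim_\QQ\varepsilon A$ is ample. A smooth projective variety
carrying such a boundary has a finitely generated Cox ring
by~\cite[Corollary~1.3.2]{BCHM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that $V=G/H$ has infinitely many smooth projective small
embeddings. Then $\rho=2$ by Corollary~\ref{cor:finite}, and $\omega(V)$
contains no line. Set $d:=\dim V$, and let $u_0$ be the anticanonical
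class.

We first note that $u_0\in\omega(V)^\circ$; compare~\cite{FZ}. Indeed, the
anticanonical bundle is the pullback of the Pl\"ucker bundle under
$gH\mapsto\operatorname{Ad}(g)\mathfrak h$. This map is the projection
$G/H\to G/N_G(H^0)$, which is affine. So $u_0$ is ample on $V$, and hence
the class of a chart divisor. In particular, $u_0$ is big on every
projective small embedding.

The ample cones of our embeddings are open and pairwise disjoint, so at
most one meets the line $\QQ u_0$. We keep infinitely many lying on one
side of it, and choose an integral class $u_1$ on that side. For each such
$X$, the $\tau\in\QQ$ with $\tau u_0+u_1$ ample form an open interval
$I(X)$. These intervals have a common lower bound. Otherwise $\omega(V)$
would contain both $u_0-\varepsilon u_1$ and its negative for some small
$\varepsilon>0$.

Let $I(X)$ lie to the left of $I(X')$. For a divisorial valuation $v$, the
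formula
$$
\ell_v([D]):=v_X(D)-v_{X'}(D)
$$
defines a homomorphism $\Cl(V)\to\ZZ$. Evaluating it on the divisor of a
rational $d$-form gives $\ell_v(u_0)=\ld_X(v)-\ld_{X'}(v)$. An ample class
has an effective representative avoiding the centre of $v$. So $\ell_v\le0$
on the ample cone of $X$, and $\ell_v\ge0$ on that of $X'$. Consequently,
\begin{equation}
\tag{$*$}
\ell_v(u_0)=\ld_X(v)-\ld_{X'}(v)\ \ge\ 0 .
\end{equation}

Now take a closed point $x\in X\setminus X'$ of $\fX$, and let $v$ be the
multiplicity at $x$, so that $\ld_X(v)=d$. If $\ell_v$ were zero, then the
same divisors would avoid $x$ and the centre of $v$ on $X'$. By
Lemma~\ref{lem:avoid}~(2) these two points would coincide. So
$\ell_v\ne0$, and $\ell_v$ is negative on the first ample cone and positive
on the second. Hence $1\le\ell_v(u_0)\le d$, and the number
$-\ell_v(u_1)/\ell_v(u_0)\in\frac1{d!}\ZZ$ lies between $I(X)$ and $I(X')$.
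Thus any two of our intervals are separated by a point of $\frac1{d!}\ZZ$.
As there are infinitely many, we find embeddings $X^{(n)}$ and
$\tau_n\in I(X^{(n)})$ with $\tau_n\to+\infty$.

Fix one of the embeddings $X$. Choose $\tau_0>0$ so large that the classes
$\tau_0u_0\pm u_1$ contain effective $\QQ$-divisors $B_\pm$. Let $v$ be any
divisorial valuation. For large $n$, choose an effective $D_n$ of class
$\tau_nu_0+u_1$ avoiding the centre of $v$ on $X^{(n)}$. Then
$\Delta_n:=(D_n+B_-)/(\tau_n+\tau_0)$ has class $u_0$. Applying $(*)$ to $X$
and $X^{(n)}$, we get $v_{X^{(n)}}(B_-)\le v_X(B_++B_-)$ and
$$
\ld_X(v)-\sigma_X(v)\ \ge\ \ld_X(v)-v_X(\Delta_n)
\ =\ \ld_{X^{(n)}}(v)-v_{X^{(n)}}(\Delta_n)
\ \ge\ 1-\frac{v_X(B_++B_-)}{\tau_n+\tau_0}.
$$
Letting $n\to\infty$, we see that Lemma~\ref{lem:fano} applies to $X$. So
$R$ is finitely generated, and Theorem~\ref{thm:count} contradicts our
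assumption.
\end{proof}

\end{document}
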